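\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{fact}{Fact}

\newcommand{\G}{{\mathcal G}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Hom}{{\rm Hom}}

\begin{document}

\title[Wigner's theorem for relations of arbitrary arity]
{Wigner's theorem for relations of arbitrary arity on Hilbert Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Consider a unitarily invariant algebraic relation between any number of $k$-dimensional subspaces
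of a complex Hilbert space of infinite or sufficiently large dimension.
We prove that if it holds for some, but not all, independent tuples,
then every bijection preserving it is induced by a unitary or anti-unitary operator.
For pure states of an infinite-dimensional space we treat all invariant relations.
A homeomorphism preserving a non-trivial one is a collineation,
and it is unitary or anti-unitary unless the relation is projectively invariant.
Continuity is not needed for semialgebraic relations on separable spaces,
nor for any relation if the dimension exceeds the continuum.
\end{abstract}

\section{Introduction}
Let $H$ be a complex Hilbert space and let $\G_k(H)$ be the Grassmannian of its $k$-dimensional subspaces.
We write $P_W$ for the projection on a closed subspace $W$;
the operator norm then defines a topology on $\G_k(H)$.
The elements of $\G_1(H)$ are the pure states of quantum mechanics.
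Wigner's theorem says that a bijection of $\G_1(H)$ which keeps all transition probabilities ${\rm Tr}(P_XP_Y)$
comes from a unitary or anti-unitary operator.
Uhlhorn \cite{Uhlhorn} proved that, for $\dim H\ge 3$, orthogonality alone is enough.

Much of the later work asks how little has to be preserved.
On $\G_k(H)$ one can take all principal angles (Moln\'ar \cite{Molnar}),
the transition probability (Geh\'er \cite{Geher1}),
or orthogonality (Gy\H{o}ry \cite{Gyory}, \v{S}emrl \cite{Semrl}).
Pankov \cite{Pankov} removed bijectivity by combining orthogonality with adjacency or ortho-adjacency; see also \cite{PV}.
Metrics on $\G_k(H)$ are considered in \cite{GeherSemrl,PR}.
For pure states any one angle suffices, by the work of Li, Plevnik and \v{S}emrl \cite{LPS},
Geh\'er \cite{Geher2}, and Geh\'er and Mori \cite{GeherMori}.

Each of these theorems concerns a particular relation or function on \emph{pairs}.
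But many basic quantities involve three or more states.
Examples are the Bargmann invariants ${\rm Tr}(P_{X_1}\cdots P_{X_m})$ \cite{Bargmann} and the spectra of mixtures.
Moreover, not every relation leads to Wigner's conclusion:
by the Fundamental Theorem of Projective Geometry, collinearity leads to all semilinear bijections.
So the general question is the following.
Which unitarily invariant relations, of any arity, characterize the unitary and anti-unitary transformations,
and what happens for the remaining ones?

Our first result shows that, in infinite or large dimension,
any algebraic relation which distinguishes two independent tuples of subspaces gives Wigner's conclusion.
Our second result answers the question for pure states of an infinite-dimensional space.
Under any one of three mild hypotheses, the conclusions of Wigner's theorem and of the Fundamental Theorem
are the only ones that occur.
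Under the continuum hypothesis there are other possibilities if no such assumption is made.

The closest results on relations of arbitrary arity known to us are due to
Bogomolov and Rovinsky \cite{BR} and to Kaplan and Simon \cite{KS}.
They show that a permutation group containing the whole \emph{projective} group
either consists of collineations or is highly transitive.
We start from the much smaller unitary group.
Mielnik \cite{Mielnik} found that adding a non-linear operation to the unitary ones
allows any two states to be moved close to any two others.
For groups, Corollary 1 below gives an exact statement for any number of states.
Groups of homeomorphisms of the $2$-sphere containing the rotations are studied in \cite{KT}.

The proofs use two ideas known in other subjects.
Commutators of transformations with disjoint supports appear in reconstruction theorems such as \cite{Rubin},
and shattered sets come from Vapnik--Chervonenkis theory.

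\section{Results}
A \emph{frame} is an injective linear map $x:\C^k\to H$, and $[x]\in\G_k(H)$ is its range.
The frame is \emph{orthonormal} if $x^*x=1$.
A \emph{Gram matrix} of a tuple $(X_1,\dots,X_m)$ of elements of $\G_k(H)$ is the block matrix $(x_i^*x_j)$,
where $x_i$ is an orthonormal frame of $X_i$.
The tuple is \emph{independent} if the sum $X_1+\dots+X_m$ is direct.

A relation $R\subset\G_k(H)^m$ is \emph{invariant} if all unitary operators preserve it.
Such a relation is given by a set of Gram matrices,
so it can be considered in all Hilbert spaces of dimension at least $mk$ at once.
We call $R$ \emph{algebraic} if this set is defined, among all Gram matrices,
by polynomial equations in the real and imaginary parts of the entries.
It is \emph{semialgebraic} if a Boolean combination of polynomial inequalities is allowed.
We say that $R$ is \emph{metric} if it is invariant and contains some, but not all, independent $m$-tuples.
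A bijection $f$ of $\G_k(H)$ \emph{preserves} $R$ if
$$(X_1,\dots,X_m)\in R\Longleftrightarrow (f(X_1),\dots,f(X_m))\in R .$$

\begin{theorem}
For every metric relation $R$ there is a natural number $n(R)$ with the following property.
Let the dimension of $H$ be infinite or at least $n(R)$, and let $f$ be a bijection of $\G_k(H)$ preserving $R$.
Assume one of the following:
\begin{enumerate}
\item[(A)] $R$ is algebraic.
\item[(B)] $\dim H>2^{\aleph_0}$.
\item[(C)] $k=1$ and $f$ is a homeomorphism.
\item[(D)] $k=1$, $R$ is semialgebraic and $H$ is separable.
\end{enumerate}
Then $f$ is induced by a unitary or anti-unitary operator.
\end{theorem}

The case (A) covers every level set of a non-constant polynomial unitary invariant, provided that it contains an independent tuple.
One may fix one value of one Bargmann invariant, or one spectrum of $P_{X_1}+\dots+P_{X_m}$.
Orthogonality and commutativity of projections are binary examples.
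In the cases (B) and (C) the relation is an arbitrary metric relation, not necessarily measurable.

A relation is \emph{non-trivial} if it is not preserved by all bijections.
A \emph{collineation} is a transformation of $\G_1(H)$ induced by a semilinear bijection of $H$.

\begin{theorem}
Let $H$ be infinite-dimensional and let $R$ be a non-trivial invariant relation on $\G_1(H)$.
Let $f$ be a bijection preserving $R$, and assume {\rm (B)}, {\rm (C)} or {\rm (D)}.
Then $f$ is a collineation.
If some invertible bounded linear operator does not preserve $R$,
then $f$ is induced by a unitary or anti-unitary operator.
\end{theorem}

The last condition is clearly necessary for a theorem of Wigner's type.
Applying both theorems to orbits of a group, we obtain the following.

\begin{cor}
Let $H$ be infinite-dimensional.
A group of homeomorphisms of $\G_1(H)$ containing all unitary transformations
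either consists of collineations or is $m$-transitive for every $m$.
If $\dim H>2^{\aleph_0}$, this holds for all groups of bijections containing the unitary transformations.
In that case, for any $k$, such a group of bijections of $\G_k(H)$
either consists of unitary and anti-unitary transformations
or can move any independent tuple to any other one of the same length.
\end{cor}

\begin{rem}{\rm
Under the continuum hypothesis both theorems fail for separable $H$ if none of (A)--(D) is assumed.
We adapt the construction of generic Cayley graphs \cite{CJ}.
List all pairs $(\cA,{\mathcal B})$ of disjoint countable subsets of $\G_1(H)$ in a sequence of length $\omega_1$,
and build a set $\Theta\subset[0,1)$ by induction.
At each step, membership in $\Theta$ has been decided for countably many numbers.
By Baire's theorem there is a point $X\notin\cA\cup{\mathcal B}$, lying on no line through two points of $\cA\cup{\mathcal B}$,
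whose transition probabilities with these points are mutually distinct and undecided.
We put those for $\cA$ in $\Theta$ and keep those for ${\mathcal B}$ out.
By back-and-forth, every isomorphism between finite induced subgraphs of the graph
${\rm Tr}(P_XP_Y)\in\Theta$ extends to an automorphism.
Some automorphism therefore sends a collinear triple to a non-collinear one.
}\end{rem}

\begin{rem}{\rm
Some restriction on the dimension is needed in Theorem 1, as orthogonality for $\dim H=2k$ shows.
We do not estimate $n(R)$.
We also do not know whether (C), (D) and Theorem 2 have analogues for $k>1$.
}\end{rem}

We will use the following result \cite{Uhlhorn,Gyory,Semrl,GeherSemrl}.

\begin{fact}
If $\dim H>2k$, then a bijection of $\G_k(H)$ preserving the orthogonality relation
is induced by a unitary or anti-unitary operator.
\end{fact}

\section{Fibers of invariant relations}
For a closed subspace $W$ we denote by $\langle W]_k$ the set of its $k$-dimensional subspaces,
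and by $U(W)$ the group of unitary operators which are the identity on $W^\perp$.
We use the same symbol for an operator and for the transformation which it induces.
A \emph{contraction} is a linear map of norm at most $1$; it is \emph{strict} if the norm is less than $1$.
Isometries are linear.
A vector $z$ is also regarded as a map $\C\to H$, so $z^*$ is a functional.

\begin{lemma}\label{ext}
Let $E$ and $M\subset W$ be Hilbert spaces such that $E$ and $M$ are finite-dimensional and $\dim(W\ominus M)\ge\dim E$.
For every contraction $T:M\to E$ there is an isometry $\xi(T):E\to W$ with $\xi(T)^*|_M=T$.
One can choose $\xi(T)$ continuous in $T$ and such that a prescribed isometry $\xi_0$ is equal to $\xi(\xi_0^*|_M)$.
\end{lemma}

\begin{proof}
Put $\xi(T)=T^*+\eta(1-TT^*)^{1/2}$, where $\eta:E\to W\ominus M$ is a fixed isometry.
To obtain $\xi_0$, take $\eta$ from the polar decomposition of $P_{W\ominus M}\xi_0$.
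\end{proof}

Let $\chi$ be a function defined near a point $y_0$ of a finite-dimensional real vector space $V$.
A vector $\xi\in V$ is \emph{neutral} at $y_0$ if $\chi(y+\tau\xi)=\chi(y)$ for all $y$ near $y_0$ and all small real $\tau$.

\begin{lemma}\label{neutral}
The neutral vectors form a subspace $V_0$, and $\chi(y+\xi)=\chi(y)$ for all $y$ near $y_0$ and all small $\xi\in V_0$.
If $\chi$ is invariant under a connected Lie group acting linearly on $V$, then so is $V_0$.
\end{lemma}

\begin{proof}
For the first claim, choose a basis of neutral vectors in their span and move along its members one at a time.
If $u$ is near the identity, $y$ is near $y_0$ and $\xi\in V_0$ is small, then
$$\chi(y+u\xi)=\chi(u^{-1}y+\xi)=\chi(u^{-1}y)=\chi(y).$$
So $uV_0=V_0$, and such elements $u$ generate the group.
\end{proof}

Let $R$ be an invariant $m$-ary relation.
Until the end of Section 5, the dimension of $H$ is infinite or larger than a number depending only on $R$.
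The \emph{fiber} of $R$ over an $(m-1)$-tuple $\bB$ is
$$R(\bB)=\{X:(X,\bB)\in R\}.$$
If a bijection $g$ preserves $R$, then $gR(\bB)=R(g\bB)$.

Fix an $(m-1)$-tuple $\bA$ and let $E$ be its span.
For an isometry $v:E\to H$ put $\cY_v=R(v\bA)$.
There is a set $D\subset\Hom(\C^k,E)$ of contractions such that
$$[x]\in\cY_v\Longleftrightarrow v^*x\in D$$
for all $v$ and all orthonormal frames $x$.
It is invariant under right multiplication by $U(k)$.
We assume that $R(\bA)$ contains some, but not all, $X$ with $X\cap E=0$.
Then \emph{$D$ has a boundary point $\rho_0$ with $\|\rho_0\|<1$}, and we fix one.

If $\lambda$ is a non-zero functional on $\C^k$,
then the maps $y\lambda u$ with $y\in E$ and $u\in U(k)$ span $\Hom(\C^k,E)$.
So Lemma \ref{neutral}, applied to the indicator function of $D$, gives:
\begin{equation}\label{eq-dir}
\mbox{if $\lambda\ne0$, then not all maps $y\lambda$, $y\in E$, are neutral at $\rho_0$.}
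\end{equation}
We call $\rho_0$ \emph{two-sided} if $D$ is semialgebraic and $\rho_0$ is a limit of interior points
both of $D$ and of its complement.

\begin{lemma}\label{pin}
Let $W$ be a closed subspace with $\dim W\ge (m+1)k$.
Let $p:\C^k\to W$ be a frame, $p':\C^k\to W$ a linear map, $\rho,\rho'\in\Hom(\C^k,E)$ and $s>0$.
Let $\xi_0:E\to W$ be an isometry such that $\rho+s\xi_0^*p=\rho_0$ and $\xi_0^*$ is a strict contraction on $[p]$.
If
$$\rho+s\xi^*p\in D\Longleftrightarrow \rho'+s\xi^*p'\in D$$
for all isometries $\xi:E\to W$ near $\xi_0$, then $p$ and $p'$ have the same range.
If $\rho_0$ is two-sided, it suffices to assume this for a dense set of such $\xi$.
\end{lemma}

\begin{proof}
Let $M$ be the sum of the two ranges.
If they are distinct, there is $z\in M$ with $z^*p'=0$ and $\lambda=z^*p\ne0$.
Put $T_0=\xi_0^*|_M$.
For $0<\varepsilon<1$ the map $(1-\varepsilon)T_0+\varepsilon T_0P_{[p]}$ is a strict contraction which agrees with $T_0$ on $[p]$.
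By Lemma \ref{ext}, one of these maps is the center of an open ball in $\Hom(M,E)$ on which
$$\rho+sTp\in D\Longleftrightarrow \rho'+sTp'\in D.$$
As $T$ runs over this ball, $\rho+sTp$ runs over a neighborhood of $\rho_0$.
Adding $yz^*$ to $T$ adds $sy\lambda$ to $\rho+sTp$ and does not change $Tp'$.
So all maps $y\lambda$ are neutral at $\rho_0$, contrary to \eqref{eq-dir}.

Under the weaker assumption, the two conditions on $T$ agree on a dense subset of the ball.
Being semialgebraic, they agree outside a nowhere dense set.
Hence the two sets which they define have the same interior of the closure.
Since $T\mapsto\rho+sTp$ is an open map, the same argument applies to the interior of the closure of $D$.
This set is $U(k)$-invariant and has $\rho_0$ as a boundary point, so \eqref{eq-dir} holds for it as well.
\end{proof}

A finite set is \emph{shattered} by a family of sets if each of its subsets is cut out by a member of the family.

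\begin{fact}[{\cite[Chapter 5]{Dries}}]
The sections of a semialgebraic subset of ${\mathbb R}^a\times{\mathbb R}^b$
do not shatter arbitrarily large subsets of ${\mathbb R}^a$.
\end{fact}

Let $F$ be finite-dimensional and let $b_j$ be orthonormal frames of the members of $\bB$.
The set $R(\bB)\cap\langle F]_k$ is determined by the maps $P_Fb_j$ and $b_i^*b_j$.
So, if $R$ is semialgebraic, the size of subsets of $\langle F]_k$ shattered by fibers of $R$
is bounded in terms of $R$ and $\dim F$.

\begin{lemma}\label{shatter}
Let $F$ be finite-dimensional and let $X\in\G_k(H)$ be not contained in $F$.
If $\dim F^\perp\ge n+mk$, then the $U(F^\perp)$-orbit of $X$ contains $n$ elements shattered by the fibers $\cY_v$.
\end{lemma}

\begin{proof}
Let $x$ be an orthonormal frame of $X$, let $z\in P_{F^\perp}X$ be a unit vector, and put $\lambda=z^*x\ne0$.
There is a strict contraction $\rho$ every neighborhood of which in $\rho+E\lambda$ meets both $D$ and its complement.
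Otherwise, by convexity, the indicator function of $D$ would be constant on the strict contractions
in each translate of $E\lambda$, contrary to \eqref{eq-dir}.

Take orthonormal vectors $z_1,\dots,z_n$ orthogonal to $F+X$.
Rotating $z$ towards $z_i$ by a small angle $\varepsilon$, we transform $x$ into
$$x_i=x_0+(\sin\varepsilon)z_i\lambda,\qquad x_0=x+(\cos\varepsilon-1)z\lambda .$$
If $\varepsilon$ is small, the equality $Tx_0=\rho$ defines a strict contraction $T$ on $[x_0]$.
It remains a contraction when we put $Tz_i=y_i$ for arbitrary small $y_i\in E$.
Lemma \ref{ext} gives an isometry $v$ with $v^*x_i=\rho+(\sin\varepsilon)y_i\lambda$ for all $i$.
Thus the conditions $[x_i]\in\cY_v$ can be prescribed independently.
\end{proof}

\section{Transformations preserving a projection}
Let $R$ be metric; then $m\ge 2$.
Let $G$ be a group of bijections preserving $R$ which contains all unitary transformations.
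Put $d=2mk$.

The Gram matrices of independent tuples form an open convex subset ${\mathcal P}$
of the space of Hermitian block matrices with identity diagonal blocks.
Let $\chi$ be the indicator function of $R$ on ${\mathcal P}$.
If $\chi$ were locally constant in each off-diagonal block separately,
it would be constant on small products of balls, and hence on ${\mathcal P}$.
So, after renumbering the variables, there is $\Gamma_0\in{\mathcal P}$ at which
$\chi$ is not locally constant as a function of the block $(1,2)$.
Here the block $(2,1)$ is always changed together with the block $(1,2)$.
If $(X,\bA)$ has Gram matrix $\Gamma_0$, then $\bA$ satisfies the assumption of Section 3.

We say that $X$ is \emph{close} to a subspace $F$ if $\|P_Fy\|>\|\rho_0\|\,\|y\|$ for all non-zero $y\in X$.

\begin{lemma}\label{close}
Let $F$ be a subspace of finite dimension at least $(m+1)k$, contained in a closed subspace $W$.
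If $t\in G$ fixes every element of a neighborhood of $\langle F]_k$ in $\langle W]_k$,
then $P_W(tX)=P_WX$ for every $X$ close to $F$.
If $W=H$, then $t$ is the identity.
\end{lemma}

\begin{proof}
Let $x,x'$ be orthonormal frames of $X,tX$.
Since $X$ is close to $F$, Lemma \ref{ext} gives an isometry $\xi_0:E\to F$ with $\xi_0^*x=\rho_0$,
and $\xi_0^*$ is a strict contraction on $P_WX$.
For $\xi:E\to W$ near $\xi_0$, the tuple $\xi\bA$ is fixed by $t$, so $t\cY_\xi=\cY_\xi$.
Now apply Lemma \ref{pin} to $p=P_Wx$ and $p'=P_Wx'$, with $\rho=\rho'=0$ and $s=1$.

If $W=H$, then $t$ fixes all elements close to $F$.
So the assumption passes from $F$ to every subspace of the same dimension within a fixed positive distance from $F$.
By connectedness it holds for all subspaces of this dimension.
\end{proof}

\begin{prop}\label{rigid}
Let $\dim F=d$.
If $h\in G$ satisfies $P_F(hX)=P_FX$ for all $X$ in a neighborhood of $\langle F]_k$, then $h\in U(F^\perp)$.
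\end{prop}

In the next two lemmas we keep these assumptions.
The letter $p$ denotes an orthonormal frame in $F$, and $w$ denotes a linear map $\C^k\to F^\perp$.
For some $\delta>0$ the neighborhood contains the open $U(F)$-invariant set
$$\cN=\{[p+w]:\|w\|<\delta\}.$$

\begin{lemma}\label{commute}
There is a map $\varphi$, defined on all sufficiently small $w$ and with values in $\Hom(\C^k,F^\perp)$,
such that $h[p+w]=[p+\varphi(w)]$ for all $p$.
\end{lemma}

\begin{proof}
For $\|w\|<\delta$ we have $h[p+w]=[p+\varphi(p,w)]$ with a unique $\varphi(p,w):\C^k\to F^\perp$.
Take a unit vector $z\in F$ and put
$$u=1-2zz^*,\qquad W=z^\perp,\qquad t=h^{-1}uhu.$$
If $X\in\cN$ is orthogonal to $z$, then so is $hX$, since $P_F(hX)=P_FX$.
Both subspaces are fixed by $u$, and so $tX=X$.
Thus Lemma \ref{close} applies to $t$ and $F\cap W\subset W$.

Choose $\varepsilon>0$ so small that, whenever $\|z^*p\|<\varepsilon$ and $\|w\|<\varepsilon$,
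the subspace $X=[p+w]$ is close to $F\cap W$; assume also that $\varepsilon<\delta\sqrt{1-\varepsilon^2}$.
For such $X$ we get $P_W(tX)=P_WX$, that is,
$$tX=[P_Wp+z\mu+w]$$
for some functional $\mu$.
By the choice of $\varepsilon$, this subspace belongs to $\cN$. Hence
$$P_F(tX)=P_F(htX)=P_F(uhuX)=uP_F(uX)=[p].$$
So $P_Wp+z\mu=p\alpha$ for some matrix $\alpha$.
Projecting on $W$ we find $\alpha=1$, and therefore $tX=X$.
This means that $\varphi(up,w)=\varphi(p,w)$.

Let $p,p'$ be orthonormal frames in $F$ with orthogonal ranges.
We pass from $p$ to $p'$ by rotating the columns one at a time, each in the real plane spanned by it and the corresponding column of $p'$.
A rotation of one column by a small angle is produced by a reflection $u$ of the above kind.
So $\varphi(p,w)=\varphi(p',w)$ for $\|w\|<\varepsilon$.
As $d\ge3k$, any two frames in $F$ are orthogonal to a third one.
\end{proof}

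If $|\zeta|=1$, then $[p+\zeta w]=[\bar\zeta p+w]$.
Hence $\varphi(\zeta w)=\zeta\varphi(w)$ and, in particular, $\varphi(0)=0$.

\begin{lemma}\label{inner}
We have $\varphi(w_1)^*\varphi(w_2)=w_1^*w_2$ for all sufficiently small $w_1,w_2$.
\end{lemma}

\begin{proof}
Put $\Delta=w_1^*w_2$ and $\Delta'=\varphi(w_1)^*\varphi(w_2)$.
Let $N_i=(1+w_i^*w_i)^{-1/2}$ for $i=1,2$, and $N_i=1$ for $i>2$.
For $\Theta\in{\mathcal P}$ and $|\zeta|=1$,
take orthonormal frames $p_1,\dots,p_m$ in $F$ with Gram matrix $\Theta$ and consider the tuple
$${\mathbf X}(\Theta,\zeta)=([p_1+w_1],[p_2+\zeta w_2],[p_3],\dots,[p_m]).$$
Its Gram matrix $\Gamma(\Theta,\zeta)$ has the block $N_1(\Theta_{12}+\zeta\Delta)N_2$ in position $(1,2)$,
and $N_i\Theta_{ij}N_j$ in all other positions $i<j$.
If $w_1,w_2$ are small enough, then for every $\zeta$ each $\Gamma$ in a fixed neighborhood of $\Gamma_0$
is equal to $\Gamma(\Theta,\zeta)$ with $\Theta$ in a fixed compact subset of ${\mathcal P}$.

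Let $\Theta'$ be obtained by adding $(\zeta-\bar\zeta)\Delta'$ to the block $(1,2)$ of $\Theta$.
For $\zeta$ near $1$ we have $\Theta'\in{\mathcal P}$.
Since $\Theta_{12}+\zeta\Delta'=\Theta'_{12}+\bar\zeta\Delta'$,
the tuples $h{\mathbf X}(\Theta,\zeta)$ and $h{\mathbf X}(\Theta',\bar\zeta)$ have a common Gram matrix.
Therefore $\chi$ takes the same value on $\Gamma(\Theta,\zeta)$ and $\Gamma(\Theta',\bar\zeta)$.
These matrices differ by
$$(\zeta-\bar\zeta)\Xi,\qquad \Xi=N_1(\Delta'-\Delta)N_2,$$
in the block $(1,2)$, and agree in the other blocks above the diagonal.
So $\sqrt{-1}\,\Xi$, placed in this block, is neutral for $\chi$ at $\Gamma_0$.

The function $\chi$ is invariant under conjugation by block-diagonal unitary matrices.
If $\Xi\ne0$, then the real span of the matrices $u_1\Xi u_2$ with $u_1,u_2\in U(k)$ contains all $k\times k$ matrices.
By Lemma \ref{neutral}, $\chi$ is then locally constant in the block $(1,2)$ at $\Gamma_0$, a contradiction.
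\end{proof}

\begin{proof}[Proof of Proposition \ref{rigid}]
By Lemma \ref{inner}, sending the columns of $w$ to those of $\varphi(w)$ preserves inner products.
So $\varphi(w)=Vw$ for an isometry $V$ of $F^\perp$, and $h$ agrees with $L=1_F\oplus V$ near $\langle F]_k$.
If $L$ is not surjective, take a non-trivial reflection $u$ fixing its range.
Then $h^{-1}uh$ is the identity near $\langle F]_k$, contrary to Lemma \ref{close}.
Thus $L$ is unitary, and $L^{-1}h$ is the identity by the same lemma.
\end{proof}

\section{Proof of Theorem 1}
Let $G$ be the group of all bijections preserving $R$; in the case (C), take only homeomorphisms.
We first construct a set whose pointwise stabilizer is unitary.
Then we show that the theorem follows if the images of this set have large orthogonal complements.
Only this last property depends on the case.

\subsection{Spheres}
Fix $c$ with $\|\rho_0\|<c<1$ and put $s=\sqrt{1-c^2}$.
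For an orthonormal frame $a$ and a finite-dimensional subspace $W\perp[a]$, we call
$$\cS(a,W)=\{[ca+s\xi]:\xi\mbox{ is an orthonormal frame in }W\}$$
a \emph{sphere}.
There is an isometry $v:E\to W^\perp$ with $cv^*a=\rho_0$.
Then $v^*(ca+s\xi)=\rho_0$ for all $\xi$, and so \emph{the sphere lies in the boundary of $\cY_v$}.
If $\rho_0\in D$, then it lies in $\cY_v$.

\begin{lemma}\label{spheres}
Let $\dim F=d$.
There is a union $\cS\subset\langle F]_k$ of finitely many spheres, whose number depends only on $R$ and the choices of $\bA,\rho_0,c$,
such that every $h\in G$ fixing $\cS$ pointwise belongs to $U(F^\perp)$.
If $\rho_0$ is two-sided, then a countable subset $\cS_0\subset\cS$ has the same property.
\end{lemma}

\begin{proof}
Let $x_0$ be an orthonormal frame in $F$ and put $T=\rho_0/c$.
Take isometries $\eta_1,\eta_2:E\to F$ whose ranges are orthogonal to each other and to $[x_0]$. Put
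$$v_i=x_0T^*+\eta_i(1-TT^*)^{1/2},\qquad W_i=F\ominus v_iE\qquad(i=1,2).$$
Then $v_i$ is an isometry, $cv_i^*x_0=\rho_0$, $\dim W_i\ge(m+1)k$, and the sum $[x_0]+v_1E+v_2E$ is direct.
Let $a_j$ be orthonormal frames of the members of $\bA$.
For every isometry $\xi:E\to W_i$, the members of $(cv_i+s\xi)\bA$ lie on the spheres $\cS(v_ia_j,W_i)$.

Suppose that $h$ fixes these $2(m-1)$ spheres pointwise.
Let $x$ be an orthonormal frame near $x_0$, and let $x'$ be an orthonormal frame of $h[x]$. Then
$$cv_i^*x+s\xi^*P_{W_i}x\in D\Longleftrightarrow cv_i^*x'+s\xi^*P_{W_i}x'\in D$$
for all $\xi$.
The map $P_{W_i}x_0$ is injective and $cv_i^*x$ is near $\rho_0$.
So, for $x$ near enough to $x_0$, Lemma \ref{ext} provides the isometry $\xi_0$ required in Lemma \ref{pin}.
We obtain $P_{W_i}[x']=P_{W_i}[x]$ for $i=1,2$.
Consequently, $P_F[x']$ is $k$-dimensional and is contained in
$$(P_F[x]+v_1E)\cap(P_F[x]+v_2E)=P_F[x].$$

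The neighborhood of $[x_0]$ in which this works has a radius independent of $H$.
We cover the compact set $\langle F]_k$ by finitely many such neighborhoods and apply Proposition \ref{rigid}.
If $\rho_0$ is two-sided, it is enough to use countable dense sets of isometries $\xi$.
\end{proof}

We say that a $d$-dimensional subspace $F$ is \emph{good} for $g\in G$ if
$$gU(F)g^{-1}\subset U(F')$$
for a closed subspace $F'$ with $\dim F'^\perp\ge d$.

\begin{lemma}\label{good}
Let $\dim F=d$ and let $\cS\subset\G_k(H)$ be a set whose pointwise stabilizer in $G$ is contained in $U(F^\perp)$.
If the closed span $F'$ of $g\cS$ satisfies $\dim F'^\perp\ge d$, then $F$ is good for $g$.
\end{lemma}

\begin{proof}
The group $g^{-1}U(F'^\perp)g$ fixes $\cS$ pointwise.
So it is contained in $U(F^\perp)$ and commutes with $U(F)$.
Hence every $t\in gU(F)g^{-1}$ commutes with $U(F'^\perp)$.

Let $X\in\langle F'^\perp]_k$.
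The subspace $tX$ is invariant under $U(X)\times U(F'^\perp\ominus X)$, and $\dim(F'^\perp\ominus X)>k$.
Therefore $tX=X$ or $tX\subset F'$.
In the second case $tX$ would be fixed by the whole group $U(F'^\perp)$, and the same would hold for $X$, which is false.
So $t$ fixes $\langle F'^\perp]_k$ pointwise.
Take a $d$-dimensional subspace $F_1\subset F'^\perp$.
Lemma \ref{close}, with $W=F_1$, shows that $t$ satisfies the assumption of Proposition \ref{rigid} for $F_1$.
Thus $t$ is unitary.
It fixes all $k$-dimensional subspaces of $F'^\perp$, so it is induced by an element of $U(F')$.
\end{proof}

\begin{lemma}\label{final}
Suppose that every $g\in G$ has a good subspace, and that $gU(\C z)g^{-1}$ consists of unitary transformations
for all $g\in G$ and all unit vectors $z$.
Then every element of $G$ is induced by a unitary or anti-unitary operator.
\end{lemma}

\begin{proof}
The groups $U(\C z)$ generate the group $U_0$, the union of all $U(W)$ with $W$ finite-dimensional.
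So $gU_0g^{-1}$ consists of unitary transformations for every $g\in G$.

Fix $g\in G$ and $X\in\G_k(H)$, and put $K=gU(X)g^{-1}$.
Some element of $U_0$ moves $X$ into a good subspace.
Hence $K\subset U(F')$ for some $F'$ with $\dim F'^\perp\ge d$,
and $K$ fixes an element $Z_0\in\G_k(H)$ orthogonal to $gX$.
Let $Z\in\G_k(H)$ be any element orthogonal to $gX$.
Take $u\in U_0$ with $u(gX)=gX$ and $uZ_0=Z$.
The unitary transformation $g^{-1}ug$ fixes $X$, so it normalizes $U(X)$.
Then $u$ normalizes $K$, and therefore $K$ fixes $Z$.
Thus $g^{-1}Z$ is invariant under $U(X)$ and distinct from $X$, which means that it is orthogonal to $X$.
This holds for all $g\in G$, so Fact 1 applies.
\end{proof}

The assumptions of Lemma \ref{final} hold if every $d$-dimensional subspace is good for every $g$.
In the cases (A) and (C) we prove that the image of each sphere from Lemma \ref{spheres}
spans a subspace whose dimension is bounded in terms of $R$.
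For $\dim H\ge n(R)$, Lemmas \ref{spheres}--\ref{final} then give the theorem.

\subsection{The case (A)}
Taking a sum of squares, we may assume that $R$ is defined by one real polynomial $q$.
For $\gamma\le1$, let $I_\gamma$ be the space of real polynomials on $\Hom(\C^k,E)$ of degree at most $\deg q$
which vanish at all $\rho\in D$ with $\|\rho\|<\gamma$.
These finite-dimensional spaces decrease as $\gamma$ grows, so we can choose $c$ with $I_c=I_1$.
Let $\overline D$ be the set of common zeros of $I_1$.
It is $U(k)$-invariant and contains all strict contractions from $D$.
Every contraction from $\overline D$ belongs to $D$.

For $\cA\subset\G_k(H)$, let ${\rm cl}(\cA)$ be the intersection of all fibers of $R$ containing $\cA$.
Consider a sphere $\cS(a,W)\subset\langle F]_k$, where $\dim F=d$.
The intersection of a fiber with this sphere is given by a polynomial equation in $\xi$ of degree at most $\deg q$.
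Such polynomials form a finite-dimensional space.
So there is a finite set $\cA\subset\cS(a,W)$, of size bounded in terms of $R$,
such that every fiber containing $\cA$ contains the sphere.
Since $\|\rho_0\|<c$, there is also an isometry $v_0:E\to W^\perp$ with $cv_0^*a\notin D$.
Then
$$\cS(a,W)\subset\cZ,\quad\mbox{where}\quad \cZ={\rm cl}(\cA)\setminus\cY_{v_0}.$$

\begin{lemma}\label{alg}
The set $\cZ$ is contained in $\langle[a]+W]_k$.
\end{lemma}

\begin{proof}
Let $x$ be an orthonormal frame with $[x]\in{\rm cl}(\cA)$. Write
$$p=P_{W^\perp}x=a\alpha+r,$$
where $\alpha$ is a matrix and the range $M$ of $r$ is orthogonal to $[a]$.
Suppose that $r\ne0$. We show that $[x]\in\cY_{v_0}$.

Let $\rho\in D$ satisfy $\|\rho\|<c$, and let $T:M\to E$ be small.
The map $[a]\oplus M\to E$ equal to $c^{-1}\rho a^*$ on $[a]$ and to $T$ on $M$ is a strict contraction.
It is the restriction of $v^*$ for some isometry $v:E\to W^\perp$.
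The fiber $\cY_v$ contains the sphere, and hence it contains $[x]$. So
\begin{equation}\label{eq-alg}
c^{-1}\rho\alpha+Tr\in\overline D .
\end{equation}
A polynomial vanishing for small $T$ vanishes for all $T$.
Affine substitutions do not raise degrees, and $I_c=I_1$.
Therefore \eqref{eq-alg} holds for all $\rho\in\overline D$ and all $T$.

Let $\Lambda_r\subset\Lambda_p$ be the spaces of functionals on $\C^k$ vanishing on $\ker r$ and $\ker p$, respectively.
Then $\Lambda_r\ne0$ and $\Lambda_p=(\C^k)^*\alpha+\Lambda_r$.
Suppose that $\overline D$ contains a translate of $E\otimes\Lambda$, where $\Lambda$ is a space of functionals;
this is true for $\Lambda=0$.
By \eqref{eq-alg} and $U(k)$-invariance, for each $u\in U(k)$ the set $\overline D\cap(E\otimes\Lambda_p)$
contains a translate of $E\otimes\Lambda'$, where
$$\Lambda'=\Lambda u\alpha+\Lambda_r.$$
For a suitable $u$, either $\Lambda'=\Lambda_p$ or $\dim\Lambda'=\dim\Lambda+\dim\Lambda_r$.
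After finitely many steps we get $E\otimes\Lambda_p\subset\overline D$.
In particular, the contraction $v_0^*x=v_0^*p$ belongs to $D$.
\end{proof}

Let $g\in G$ and let $F'$ be spanned by the members of $g\cA$ and $g(v_0\bA)$.
Its dimension is bounded in terms of $R$.
The set
$$g\cZ={\rm cl}(g\cA)\setminus R(g(v_0\bA))$$
is invariant under $U(F'^\perp)$.
By Lemma \ref{alg} and Fact 2, the subsets of $\cZ$ shattered by fibers of $R$ have bounded size.
The same bound holds in $g\cZ$, because $g$ permutes the fibers.
Lemma \ref{shatter} now shows that $g\cZ\subset\langle F']_k$.
So the image of the sphere spans a subspace of $F'$.

\subsection{The case (B)}
The set $\cS$ from Lemma \ref{spheres} has cardinality $2^{\aleph_0}$.
The closed span of $g\cS$ has dimension at most $2^{\aleph_0}$, so its orthogonal complement is infinite-dimensional.
Lemmas \ref{good} and \ref{final} apply.

\subsection{The case (C)}
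Every sphere lies in the boundary of a fiber, and a homeomorphism $g\in G$ maps boundaries of fibers to boundaries of fibers.
So it is enough to prove the following.

\begin{lemma}\label{boundary}
Assume {\rm (C)} or {\rm (D)}. Let $\dim F=d$, $\cS\subset\langle F]_1$ and $g\in G$.
If $g\cS$ lies in the boundary of a fiber $R(\bB)$, then the dimension of its span is bounded in terms of $R$.
\end{lemma}

\begin{proof}
Let $E'$ be the span of $\bB$, and let $D'\subset E'$ be the set defined for $\bB$ in the same way as $D$ for $\bA$.
Suppose that $X_1,\dots,X_n\in\cS$ and that unit vectors $z_i\in gX_i$ are linearly independent modulo $E'$.
We have to bound $n$.

The projection $P_{E'}$ is a strict contraction on the span $M$ of the vectors $z_i$,
and each $P_{E'}z_i$ is a boundary point of $D'$.
Choose $y_i^+\in D'$ and $y_i^-\notin D'$ so near to $P_{E'}z_i$ that the equalities
$$T_\tau z_i=\tfrac12(1+\tau_i)y_i^++\tfrac12(1-\tau_i)y_i^-$$
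define a contraction $T_\tau:M\to E'$ for every $\tau\in[-1,1]^n$.
Lemma \ref{ext} gives a continuous family of isometries $v_\tau:E'\to H$ with $v_\tau^*|_M=T_\tau$.
Put $\bB_\tau=g^{-1}(v_\tau\bB)$. Then
\begin{equation}\label{eq-cube}
X_i\in R(\bB_\tau)\ \mbox{ if }\tau_i=1,\qquad X_i\notin R(\bB_\tau)\ \mbox{ if }\tau_i=-1.
\end{equation}
In the case (D), Fact 2 bounds $n$.

In the case (C), the tuple $\bB_\tau$ depends continuously on $\tau$.
As the cube is contractible, its members are spanned by unit vectors $b_j(\tau)$ continuous in $\tau$.
The vectors $P_Fb_j(\tau)$ and the numbers $b_i(\tau)^*b_j(\tau)$ define a continuous map from the cube to ${\mathbb R}^N$,
where $N=2(m-1)(d+m-1)$, and they determine $R(\bB_\tau)\cap\langle F]_1$.
If $n>N$, then by the Borsuk--Ulam theorem this map takes the same value at two opposite points $\pm\tau$
of the boundary of the cube.
Some $\tau_i$ is equal to $\pm1$, which contradicts \eqref{eq-cube}.
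\end{proof}

\subsection{The case (D)}
We give $U(H)$ the strong operator topology.
It is a Polish group, and its orbit maps to $\G_1(H)$ and to the unit sphere of $H$ are continuous and open.
Fix $g\in G$ and a $d$-dimensional subspace $F$.

\begin{lemma}\label{generic}
The subspace $uF$ is good for $g$ for a comeager set of $u\in U(H)$.
\end{lemma}

\begin{proof}
The set $D$ is semialgebraic. We distinguish two possibilities.

Suppose first that $D$ or its complement is nowhere dense in the open unit ball.
Replacing $R$ by its complement if necessary, we assume this for $D$ and choose $\rho_0\in D$.
Each sphere $\cS'$ in the set $\cS$ from Lemma \ref{spheres} lies in a nowhere dense fiber $\cY_v$.
Let ${\mathcal C}$ be a countable dense subset of $\G_1(H)$.
For a comeager set of $u$, the fiber $u\cY_v$ is disjoint from $g^{-1}{\mathcal C}$.
Then the fiber $g(u\cY_v)$ has empty interior, so $g(u\cS')$ lies in its boundary.
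Lemmas \ref{boundary} and \ref{good}, applied to $uF$ and $u\cS$, give the claim.

Otherwise, both sets have interior points in the ball.
Their interiors have a dense union, so by connectedness we can choose a two-sided $\rho_0$.
Let $\{v_n\}$ be a countable dense set of isometries $E\to H$, and put
$$\Phi(X)=\{n:X\in\cY_{v_n}\}\in 2^{\mathbb N}.$$
This map is Borel, and it is injective by Lemma \ref{pin} with $W=H$.
The map $\Phi\circ g$ is also Borel, since each $g^{-1}\cY_{v_n}$ is a fiber.
So the graph $\{(X,Y):\Phi(Y)=\Phi(gX)\}$ of $g$ is Borel.
Hence $g$ is a Borel map, and its restriction to some comeager set ${\mathcal C}$ is continuous
\cite[14.12 and 8.38]{Kechris}.

Take the countable set $\cS_0$ from Lemma \ref{spheres}.
It is covered by the boundaries of finitely many fibers $\cY_v$, one for each sphere.
For each $X\in\cS_0$ choose sequences converging to $X$ from the corresponding $\cY_v$ and from its complement.
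For a comeager set of $u$, all these countably many points, together with $\cS_0$, are moved by $u$ into ${\mathcal C}$.
Then $g(uX)$ lies in the boundary of $g(u\cY_v)$ for every such $X$ and $v$.
We apply Lemmas \ref{boundary} and \ref{good} to $uF$ and $u\cS_0$.
\end{proof}

Let $\Omega$ be the set of unit vectors $z$ for which $gU(\C z)g^{-1}$ consists of unitary transformations.
A continuous open surjection between Polish spaces maps comeager sets to comeager sets.
So $\Omega$ is comeager by Lemma \ref{generic}.

Let $z$ be any unit vector.
Each unit vector $y\ne z$ can be written as
$$y=z+(\zeta-1)(e^*z)e,\qquad \|e\|=1,\quad e^*z\ne0,\quad |\zeta|=1,\quad\zeta\ne1,$$
and $y\mapsto(\C e,\zeta)$ is a homeomorphism onto the set of all such pairs.
Hence we can choose $y$ with $y\in\Omega$ and $e\in\Omega$.
An element of $U(\C e)$ conjugates $U(\C z)$ to $U(\C y)$, and so $z\in\Omega$.
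Lemma \ref{final} completes the proof of Theorem 1.

\section{Proof of Theorem 2}
Let $G$ be as in Section 5. Elements of $\G_1(H)$ will be called points.
Denote by $\cR$ the class of all relations preserved by $G$; in the case (D), take only the semialgebraic ones.
This class is closed under Boolean operations and under permutation, identification and quantification of variables.
In the case (D), the last property follows from the Tarski--Seidenberg theorem,
since every positive semidefinite extension of a Gram matrix with unit diagonal is realized in $H$.

If some relation in $\cR$ is metric, then Theorem 1 gives the result.
So we assume that none is.
Two tuples will be called \emph{equivalent} if they belong to the same relations from $\cR$.
Any two independent tuples of the same length are equivalent.
Since $R$ is non-trivial, some tuple of distinct points is not equivalent to an independent one.
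Let $r+1$ be the least length of such a tuple; then $r\ge2$.

Using complements and unions of permuted copies, we find a non-empty symmetric relation $Q\in\cR$ of arity $r+1$
which consists of dependent tuples of distinct points.
All $r$-tuples of distinct points are equivalent, so the fibers of $Q$ over them are non-empty.

A fiber over a tuple $\bB$ is called \emph{small} if all its points lie in the span of $\bB$.
Any other fiber contains the orbit of an outside point under the unitary operators fixing this span.
So a fiber is small if and only if it spans a finite-dimensional subspace.
The fibers of $Q$ over independent tuples are small.

\begin{lemma}\label{small}
Every $g\in G$ maps small fibers of relations from $\cR$ to small fibers.
\end{lemma}

\begin{proof}
In the case (B), the small fibers are those of cardinality at most $2^{\aleph_0}$.
In the case (C), they are those which do not contain topological cubes of all dimensions.
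Consider the case (D).

Suppose that some fiber of a relation $Q'\in\cR$ contains some, but not all, of the points outside the span of its parameters.
By Lemma \ref{shatter} and Fact 2, a fiber is small if and only if its subsets shattered by fibers of $Q'$ have bounded size.
This property is preserved by $g$.

Now suppose that every fiber contains all or none of the points outside the span of its parameters.
Assume that $\cY\subset\langle F]_1$ is a fiber, $F$ is finite-dimensional, and $g\cY$ is not small.
Then $g\cY$ contains all points outside some finite-dimensional $F'$.
Their preimages form an infinite set $\cY_0\subset\langle F]_1$, and $g$ sends all points outside $F$ into $F'$.
Take $A_1\in\cY_0$ and mutually orthogonal points $A_2,\dots,A_r$ orthogonal to $F$.
Since $Q$ is symmetric and invariant, there is $X\in Q(A_1,\dots,A_r)$ which is not orthogonal to $A_1$.
The tuple $\bB=(X,A_2,\dots,A_r)$ is independent and spans $A_1+\dots+A_r$. Therefore
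$$Q(\bB)\cap\langle F]_1=\{A_1\}.$$
All members of $\bB$ are outside $F$, so all members of $g\bB$ are in $F'$.
The fiber $Q(g\bB)$ contains the point $gA_1$, which is outside $F'$; hence it contains all points outside $F'$.
Thus $\cY_0\subset Q(\bB)$, a contradiction.
\end{proof}

\begin{lemma}\label{two}
We have $r=2$.
\end{lemma}

\begin{proof}
Let $T\in\cR$ have arity $r+1$.
By Lemma \ref{small}, the set of tuples $\bB$ for which $T(\bB)$ is small belongs to $\cR$.
So, if the fibers of $T$ over independent tuples are small, the same holds over all $r$-tuples of distinct points.
In particular, all fibers of $Q$ are small.

Define $T\in\cR$ as follows: $X\in T(\bB)$ if $X$ is a member of an $r$-tuple $\bA$ such that $Q(\bA)$ contains all members of $\bB$.
In this situation the span of $\bB$ is contained in the span of $\bA$.
If $\bB$ is independent, the two spans coincide, so $T(\bB)$ is small.
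Hence $T(\bB)$ is small for every $r$-tuple of distinct points.

Let $\bA$ consist of $r$ mutually orthogonal points.
A point of $Q(\bA)$ has at least two non-zero coordinates with respect to $\bA$.
Multiplying one of them by numbers of modulus $1$, we get infinitely many points of $Q(\bA)$ in a $2$-dimensional subspace.
Let $\bB$ consist of $r$ of them.
The small fiber $T(\bB)$ contains all members of $\bA$, and so $r=2$.
\end{proof}

\begin{lemma}\label{lines}
Every element of $G$ is a collineation.
\end{lemma}

\begin{proof}
On unordered pairs of distinct points, consider the equivalence relation generated by
$\{A,B\}\approx\{A,X\}$ for $X\in Q(A,B)$.
It is preserved by $G$, and related pairs span the same projective line.

Take orthogonal points $A,B$ on a line.
We identify the line with the $2$-sphere, on which its unitary transformations act as $SO(3)$.
The stabilizer of the class of $\{A,B\}$ contains all rotations about the axis $AB$.
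For $X\in Q(A,B)$, it also contains the half-turn exchanging $A$ and $X$.
Hence it contains all rotations about the axis through $X$.
Since $X\ne A,B$, the two axes are distinct, and these rotations generate $SO(3)$.
So the pairs in this class cover the whole line.
Their images under $g\in G$ all span the same line.
Thus $g$ and $g^{-1}$ send lines into lines, and the Fundamental Theorem of Projective Geometry applies.
\end{proof}

It remains to prove the last claim of the theorem.
Suppose that $f$ is not induced by a unitary or anti-unitary operator.
By Fact 1, some element of $G$ is induced by a semilinear bijection $L$ for which there are orthogonal unit vectors $z,z'$
with $Lz,Lz'$ non-orthogonal.
Put $y=Lz/\|Lz\|$. Then
$$L(1-2zz^*)L^{-1}=1-2y\ell_0,$$
where $\ell_0$ is a linear functional, possibly unbounded, with $\ell_0(y)=1$ and $\ell_0(Lz')=0$.
In particular, $\ell_0\ne y^*$.
The group $G$ therefore contains the non-trivial transvection
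$$(1-2yy^*)(1-2y\ell_0)=1+2y(\ell_0-y^*).$$

The functionals $\ell$ with $\ell(y)=0$ and $1+y\ell\in G$ form a non-zero additive group which is invariant under $U(y^\perp)$.
Let $F\ni y$ be a subspace of finite dimension at least $2$.
The restrictions of these functionals to $F\ominus\C y$ form a non-zero additive group invariant under all unitary operators of this space.
Such a group is the whole dual space.
After conjugation by $U(F)$, we see that every transvection of $F$ is the restriction of an element of $G$.
Consequently, $G$ induces every projective transformation of $\langle F]_1$.
On the span of a finite tuple, an invertible operator agrees with a linear automorphism of some such $F$.
So every invertible bounded linear operator preserves $R$.
This proves Theorem 2.

\begin{thebibliography}{99}

\bibitem{Bargmann}
V. Bargmann, {\it Note on Wigner's theorem on symmetry operations}, J. Math. Phys. 5 (1964), 862--868.

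\bibitem{BR}
F. Bogomolov, M. Rovinsky, {\it Collineation group as a subgroup of the symmetric group}, Cent. Eur. J. Math. 11 (2013), 17--26.

\bibitem{CJ}
P.J. Cameron, K.W. Johnson, {\it An investigation of countable B-groups}, Math. Proc. Cambridge Philos. Soc. 102 (1987), 223--231.

\bibitem{Dries}
L. van den Dries, {\it Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{Geher1}
G.P. Geh\'er, {\it Wigner's theorem on Grassmann spaces}, J. Funct. Anal. 273 (2017), 2994--3001.

\bibitem{Geher2}
G.P. Geh\'er, {\it Symmetries of projective spaces and spheres}, Int. Math. Res. Not. (2020), 2205--2240.

\bibitem{GeherMori}
G.P. Geh\'er, M. Mori, {\it The structure of maps on the space of all quantum pure states that preserve a fixed quantum angle},
Int. Math. Res. Not. (2022); arXiv:2102.05780.

\bibitem{GeherSemrl}
G.P. Geh\'er, P. \v{S}emrl, {\it Isometries of Grassmann spaces}, J. Funct. Anal. 270 (2016), 1585--1601.

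\bibitem{Gyory}
M. Gy\H{o}ry, {\it Transformations on the set of all $n$-dimensional subspaces of a Hilbert space preserving orthogonality},
Publ. Math. Debrecen 65 (2004), 233--242.

\bibitem{KS}
I. Kaplan, P. Simon, {\it The affine and projective groups are maximal}, Trans. Amer. Math. Soc. 368 (2016), 5229--5245.

\bibitem{Kechris}
A.S. Kechris, {\it Classical descriptive set theory}, Springer, 1995.

\bibitem{KT}
F. Kwakkel, F.A. Tal, {\it Homogeneous transformation groups of the sphere}, arXiv:1309.0179.

\bibitem{LPS}
C.-K. Li, L. Plevnik, P. \v{S}emrl, {\it Preservers of matrix pairs with a fixed inner product value}, Oper. Matrices 6 (2012), 433--464.

\bibitem{Mielnik}
B. Mielnik, {\it Phenomenon of mobility in non-linear theories}, Comm. Math. Phys. 101 (1985), 323--339.

\bibitem{Molnar}
L. Moln\'ar, {\it Transformations on the set of all $n$-dimensional subspaces of a Hilbert space preserving principal angles},
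Comm. Math. Phys. 217 (2001), 409--421.

\bibitem{Pankov}
M. Pankov, {\it Geometric version of Wigner's theorem for Hilbert Grassmannians}, J. Math. Anal. Appl. 459 (2018), 135--144.

\bibitem{PV}
M. Pankov, T. Vetterlein, {\it A geometric approach to Wigner-type theorems}, Bull. Lond. Math. Soc. 53 (2021); arXiv:2012.02063.

\bibitem{PR}
L. Plevnik, J. Rani, {\it Schatten isometries of Grassmann spaces}, arXiv:2611.19919.

\bibitem{Rubin}
M. Rubin, {\it On the reconstruction of topological spaces from their groups of homeomorphisms},
Trans. Amer. Math. Soc. 312 (1989), 487--538.

\bibitem{Semrl}
P. \v{S}emrl, {\it Orthogonality preserving transformations on the set of $n$-dimensional subspaces of a Hilbert space},
Illinois J. Math. 48 (2004), 567--573.

\bibitem{Uhlhorn}
U. Uhlhorn, {\it Representation of symmetry transformations in quantum mechanics}, Ark. Fysik 23 (1963), 307--340.

\end{thebibliography}

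\end{document}
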